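\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
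\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2}}

\begin{document}
\title[Bounds and jump loci]{Bounds and jump loci for homological multiplicities of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Sayag proved that the homological multiplicities of a $p$-adic spherical space are finite if the ordinary ones are, and that their alternating sum is constant in induced families. We bound the homological multiplicities linearly and uniformly by the ordinary ones.

For reductive stabilizers and their Whittaker inductions, we then prove that each individual homological multiplicity is constant on the strata of an explicit arrangement of translated subtori. This follows from a translation principle for the restricted representations themselves. We also show that for a general spherical subgroup no such arrangement exists.
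\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a non-Archimedean local field $F$, a connected reductive $F$-group $\mathbf G$ and a smooth closed $F$-subgroup $\mathbf H$. Write $G,H$ for their groups of $F$-points. The homological multiplicities of a representation $\pi$ of $G$ with respect to a character $\eta$ of $H$ are
$$m^i(\pi)=m^i_{H,\eta}(\pi):=\dim\Ext^i_G(\ind_H^G\eta,\pi)\in\Z_{\ge0}\cup\{\infty\}.$$
The space $G/H$ is called $F$-spherical if a minimal parabolic subgroup has finitely many orbits on it.

For such a space, Aizenbud and Sayag \cite{AS} showed that if $m^0$ is finite on all irreducible representations, then so is every $m^i$. See \cite{Del,SV} for cases where this hypothesis holds. They also showed that $\sum(-1)^im^i$ is then constant in parabolically induced families, and they located the jumps of the individual $m^i$ for twists of a cuspidal representation of $G$. Cai and Fan \cite{CF} studied upper semicontinuity of the $m^i$ in general algebraic families. We ask how large the $m^i$ can be, and where they jump in an arbitrary induced family.

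Our first theorem makes the finiteness theorem of \cite{AS} quantitative. It uses the hypothesis at only one cuspidal support, and in characteristic zero it does not need sphericity.

\begin{introtheorem}[See \S\ref{sec:bound}]\label{thm:A}
Suppose that $G/H$ is $F$-spherical or that $\operatorname{char}F=0$. There is a constant $C=C(\mathbf G,\mathbf H)$ such that, for all $\eta$ and all irreducible $\pi$,
$$\sum_i m^i(\pi)\le C\max_{\pi'}m^0(\pi').$$
Here $\pi'$ runs over the irreducible representations with the same cuspidal support as $\pi$.
\end{introtheorem}

The main result concerns the second question. Let $P=MN$ be a parabolic subgroup, $\tau$ a finite length representation of $M$, and $\fX_M$ the torus of unramified characters of $M$. Let $\pi_\chi=i_P^G(\chi\tau)$, for $\chi\in\fX_M$, be the normalized induction.

An \emph{arrangement} $\cA$ is a finite set of translated subtori of $\fX_M$. Its \emph{flats} are $\fX_M$ and the connected components of intersections of members of $\cA$. A \emph{stratum} is what remains of a flat after removing the members that do not contain it.

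We consider pairs $(H=R\ltimes U,\psi)$ where either $H=R$ is any reductive subgroup, or $H$ is a Whittaker induction of a reductive subgroup $R$, with character $\psi$ on $U$. We call these \emph{models} (Definition \ref{def:model}). They include all symmetric subgroups and, in characteristic zero, the Bessel and Shalika subgroups. Neither sphericity nor finiteness of multiplicities is assumed.

\begin{introtheorem}[See \S\ref{sec:transl}]\label{thm:B}
Let $(H,\psi)$ be a model and $\sigma$ an irreducible representation of $R$. Let $\cA$ be the arrangement of Definition \ref{def:arr}. If $\chi$ and $\chi'$ lie in the same stratum of $\cA$, then
$$\Ext^i_H(\pi_\chi,\sigma\otimes\psi)\cong\Ext^i_H(\pi_{\chi'},\sigma\otimes\psi)\qquad\text{for all }i\ge0.$$
In particular, if $H$ is reductive, then all the functions $\chi\mapsto m^i_{H,\eta}(\pi_\chi)$ are constant on the strata of an arrangement.
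\end{introtheorem}

The arrangement $\cA$ has two kinds of members. Those of the first kind come from singularities of rank one intertwining operators. On those of the second kind, an exponent of $\pi_\chi$ meets an exponent attached to the cuspidal support of $\sigma$.

Theorem \ref{thm:B} follows from a statement about the representations themselves. Let $\Wh(\pi)$ be the representation of $R$ on the $(U,\psi)$-coinvariants of $\pi$. It is $\pi|_H$ when $H$ is reductive. The subscript $\fm$ denotes localization at the point of the Bernstein center of $R$ defined by $\sigma$.

\begin{introtheorem}[Translation principle; see \S\ref{sec:transl}]\label{thm:C}
In the situation of Theorem \ref{thm:B}, the representations $\Wh(\pi_\chi)_\fm$ and $\Wh(\pi_{\chi'})_\fm$ of $R$ are isomorphic.
\end{introtheorem}

It is natural to expect that the last assertion of Theorem \ref{thm:B} holds for every spherical subgroup. This is false.

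\begin{introtheorem}[See Appendix \ref{app}]\label{thm:D}
Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ odd, and let $\mathbf G$ be the non-split form of $SO_{13}$. There are a subgroup $\mathbf H$, spherical over $\bar F$, and a character $\eta$ such that $m^1_{H,\eta}$, as a function on the unramified principal series, is not constant on the strata of any arrangement.
\end{introtheorem}

We do not compute the multiplicities on the strata, and we do not claim that $\cA$ is minimal.

For $GL_n\subset GL_{n+1}$, the restriction to individual Bernstein components was studied by Chan and Savin using derivatives; see \cite{ChS} and the survey \cite{Pra}. For real orthogonal pairs, Kobayashi \cite{Kob} proved that branching multiplicities are stable under translation of infinitesimal characters inside explicit regions. In form, Theorem \ref{thm:B} resembles the theorem of Green and Lazarsfeld on cohomology jump loci \cite{GL}.

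To prove Theorem \ref{thm:C} we restrict the family to a one-parameter subtorus with coordinate $s$. Projectors built from the Bruhat--Tits building give $H$-submodules of the form $V_0\otimes\C[s^{\pm1}]$, and Jacquet modules control the quotients. The idea of making projectors from alternating sums of idempotents over convex subsets of the building is due to Meyer and Solleveld \cite{MS}, following Schneider and Stuhler \cite{SS}; see also \cite{BKV}. What we add is a truncation of the degree in $s$.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects the results we quote and defines $\cA$. Theorem \ref{thm:A} is proved in \S\ref{sec:bound}. The projectors are constructed in \S\ref{sec:proj}, and the geometry of models is treated in \S\ref{sec:geom}. Section \ref{sec:transl} proves Theorems \ref{thm:B} and \ref{thm:C}. Appendix \ref{app} contains the counterexample.

\section{Preliminaries}\label{sec:prel}

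Let $\varpi$ be a uniformizer of $F$ and $q$ the size of the residue field. Representations of groups of $F$-points are smooth and complex. Algebraic groups, their algebraic representations and their cocharacters are defined over $F$. The functors $\Ind$ and $\ind$ are unnormalized.

A cocharacter $\nu$ of $\mathbf G$ defines a parabolic subgroup $P_\nu=M_\nu N_\nu$, where $a_\nu:=\nu(\varpi)$ centralizes $M_\nu$ and contracts $N_\nu$. Let $A_\nu$ be the maximal split torus in the center of $M_\nu$.

\subsection{Homological multiplicities}
We use smooth homology $H_i$, the derived functor of coinvariants. It commutes with filtered colimits, and $\Ext^i_J(V,\sigma)=H_i(J,V\otimes\tilde\sigma)^*$ for admissible $\sigma$. For admissible $\pi$ we have
\begin{equation}\label{eq:frob}
m^i_{H,\eta}(\pi)=\dim\Ext^i_H(\tilde\pi,\eta^{-1}\Delta_H^{-1}),
\end{equation}
where $\Delta_H$ is the modulus character \cite[\S2.1]{AS}. We use sheaves on $l$-spaces as in \cite{BZ76}.

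\begin{definition}\label{def:model}
A \emph{model} is a pair $(H=R\ltimes U,\psi)$ of one of the following kinds. In both, $\mathbf R$ is reductive and may be disconnected.
\begin{enumerate}
\item $\mathbf R\subset\mathbf G$ is arbitrary and $U=1$. We then put $\mathbf L=\mathbf G$ and $f=0$.
\item $\operatorname{char}F=0$, and $\mathbf R$ centralizes an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$ for which the eigenspaces $\fg_j$ of $\ad h$ vanish for odd $j$. Here $\mathbf L$ is the centralizer of $h$, $\fu=\bigoplus_{j>0}\fg_j$, and $\psi(\exp Y)=\psi_F(\langle f,Y\rangle)$, with $\psi_F$ a nontrivial character of $F$ and $\langle\,,\rangle$ the Killing form.
\end{enumerate}
In both cases $Q=LU$ is a parabolic subgroup, $R\subset L$, and the functor $\Wh$ is exact.
\end{definition}

\subsection{Bernstein center}\label{ssec:center}
Fix a model and an irreducible representation $\sigma$ of $R$. Let $R^0$ be the group of $F$-points of the identity component of $\mathbf R$. Finitely many Bernstein components of $R^0$ meet $\sigma|_{R^0}$. Let $\fZ$ be the algebra of $R$-invariants in the product of their centers, and let $\fm\subset\fZ$ be the annihilator of $\sigma$. For a representation $Y$ of $R$, we write $Y_\fm$ for the localization at $\fm$ of its summand in these components. We need two facts from \cite{BD}.
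\begin{itemize}
\item The algebra $\fZ$ is finitely generated. If $Y$ is finitely generated, then $\End_R(Y_\fm)$ is a finite $\fZ_\fm$-module, and hence a semilocal ring.
\item Let $\nu$ be a cocharacter of $\mathbf R$. Let $\fZ_\nu$ be the product of the centers of the components of $R^0\cap M_\nu$ that induce into the components above. There is a finite homomorphism $\fZ\to\fZ_\nu$ through which $\fZ$ acts on $\Ind_{R^0\cap P_\nu}^{R^0}Y$, for every representation $Y$ of $R^0\cap M_\nu$.
\end{itemize}
The group $D_\nu:=A_\nu\cap R^0$ contains $a_\nu$ and maps to $\fZ_\nu^\times$. So the maximal ideals of $\fZ_\nu$ over $\fm$ define a finite set $\Theta_\nu$ of characters of $D_\nu$.

\subsection{The arrangement}
Let $\nu$ be a cocharacter of $\mathbf G$, and let $P'$ be a parabolic subgroup with Levi factor $M$. By the geometric lemma \cite{BZ77}, the Jacquet module $i_{P'}^G(\tau\otimes O(\fX_M))_{N_\nu}$ has a finite filtration on whose quotients $A_\nu$ acts by characters
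$$\epsilon:A_\nu\to O(\fX_M)^\times,\qquad \epsilon(a)(\chi)=\omega(a)\chi(gag^{-1}).$$
Here $gA_\nu g^{-1}\subset M$, and $\omega$ is the conjugate of an exponent of $\tau$, times a modulus character. Let $\mathcal E_\nu$ be the list of these $\epsilon$, with multiplicities, for all $P'$. These lists are compatible with conjugation of $\nu$.

If $\nu$ takes values in $\mathbf R$, put $\kappa_\nu(a)=|\det(\Ad a\mid\fu/(\fu\cap\mathfrak p_\nu))|$ for $a\in D_\nu$. For $\epsilon\in\mathcal E_\nu$ and $\theta\in\Theta_\nu$, the set
\begin{equation}\label{eq:res}
\{\chi\in\fX_M:\ \kappa_\nu(a)\,\epsilon(a)(\chi)=\theta(a)\text{ for all }a\in D_\nu\}
\end{equation}
is empty or a coset of an algebraic subgroup. There are finitely many such sets, since the pairs $(P_\nu,M_\nu)$ form finitely many $R^0$-conjugacy classes.

Next let $P_1,P_2$ be adjacent parabolic subgroups with Levi factor $M$, separated by a root $\beta$. Let $M_\beta\supset M$ be the corresponding Levi subgroup, and consider
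\begin{equation}\label{eq:red}
\{\chi\in\fX_M:\ i^{M_\beta}_{P_1\cap M_\beta}(\chi\tau)\not\cong i^{M_\beta}_{P_2\cap M_\beta}(\chi\tau)\}.
\end{equation}
The standard intertwining operator is rational in $\chi$ and generically bijective \cite[\S IV]{Wal}, so this set is not Zariski dense. It is stable under the image of $\fX_{M_\beta}$, a subtorus of codimension one. Hence it is a finite union of cosets of that subtorus.

\begin{definition}\label{def:arr}
The arrangement $\cA$ consists of the connected components of the sets \eqref{eq:res} and \eqref{eq:red}.
\end{definition}

For example, if $M=G$ and $\tau$ is irreducible cuspidal, then only central $\nu$ contribute, and \eqref{eq:res} is a compatibility of central characters. Compare \cite[\S6]{AS}.

\subsection{The building}\label{ssec:build}
Let $\cB$ be the extended building of $G$, and let $\mathbf G\subset GL(W)$ be a faithful representation. By \cite[Theorem 2.2.1]{Lan}, there is an equivariant toral map from $\cB$ to the building of $GL(W)$, which is the space of norms on $W$. This gives norms $\|\cdot\|_x$, for $x\in\cB$, with $\|gw\|_{gx}=\|w\|_x$ and
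\begin{equation}\label{eq:norm}
\|w\|_{x+\zeta}=\max_\mu q^{-\mu(\zeta)}\|w_\mu\|_x .
\end{equation}
Here $x$ lies in the apartment of a maximal split torus $S$, $\zeta\in X_*(S)\otimes\mathbb R$, and $w=\sum w_\mu$ is the weight decomposition. The operator norms on $\End W$ satisfy the same formula.

Let $\Phi$ consist of the weights of $S$ in $W\oplus\End W$ and their negatives. It contains the roots. Fix a complete rational simplicial fan in $X_*(S)\otimes\mathbb R$ such that no $\mu\in\Phi$ changes sign on a cone. Let $\mathcal N$ be the set of primitive generators of its rays.

We integrate with respect to the Euler characteristic \cite[Chapter 4]{vdD}. A function with values in an abelian group is \emph{constructible} if it takes finitely many values and has semialgebraic level sets. Its integral is defined by giving an open $k$-cell the mass $(-1)^k$. Fubini's theorem holds for semialgebraic maps, and an interval $(t,t']$ has mass zero. On a bounded subset of $\cB$ we integrate facet by facet.

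\section{Bounds on homological multiplicities}\label{sec:bound}

This section proves Theorem \ref{thm:A}. Let $d$ be the split rank of $G$. We first treat cuspidally induced representations.

\begin{proposition}\label{prop:bound}
Under the hypothesis of Theorem \ref{thm:A}, there is $C_1=C_1(\mathbf G,\mathbf H)$ such that $\sum_im^i(i_P^G\rho)\le C_1m^0(i_P^G\rho)$ for all $\eta$, all $P=MN$ and all irreducible cuspidal $\rho$.
\end{proposition}

\begin{proof}
We may fix $P$. Put $\rho'=\tilde\rho\delta_P^{-1/2}$. The representation $\ind_H^G\eta$ consists of the compactly supported sections of a sheaf on $X=H\backslash G$. For a locally closed $P$-stable $Y\subset X$, let $V_Y$ be the compactly supported sections over $Y$, and put
$$h_i(Y)=\dim H_i(P,V_Y\otimes\rho'),\qquad h(Y)=\sum_ih_i(Y).$$
Frobenius reciprocity gives $h_i(X)=m^i(i_P^G\rho)$.

\step{1}{If $Y$ is an orbit, then $h(Y)\le2^dh_0(Y)$.}
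This is a variant of the cuspidal case in \cite[\S6]{AS}. Let $J$ be a stabilizer. By Shapiro's lemma, $h_i(Y)=\dim H_i(J,\rho'\otimes\eta')$ for a character $\eta'$ of $J$. Let $A_M$ be the maximal split central torus of $M$, and put $J_1=J\cap A_MN$. The images of $J$ in $M$ and in $M/A_M$ are closed, because orbits of algebraic actions are locally closed \cite[\S6]{BZ76}. So $J_1$ is an extension of a lattice $\Z^k$, with $k\le d$, by an increasing union of compact groups. The group $J$ acts trivially on this lattice.

The group $J_1$ acts on $\rho'\otimes\eta'$ by a character. If the character is nontrivial, all homology vanishes. Otherwise
$$H_i(J_1,\rho'\otimes\eta')=\rho'\otimes\eta'\otimes\textstyle\bigwedge^i\C^k.$$
Being cuspidal, $\rho'$ is a direct summand of $\ind_{A_M}^M\omega$ for a character $\omega$. Thus $\rho'\otimes\eta'$ is a summand of the compactly supported sections of a $J/J_1$-equivariant sheaf on $M/A_M$. The action of $J/J_1$ on this space is free and proper, so these sections have no higher homology. Hence $h_i(Y)=\binom kih_0(Y)$.

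\step{2}{The same bound holds if $Y$ has a continuous invariant map to an $l$-space such that every orbit is open in its fiber.}
Homology commutes with filtered colimits. So $H_i(P,V_Y\otimes\rho')$ is the space of compactly supported sections of a sheaf on the base, whose stalks are the homologies of the fibers. Its dimension is the sum of the dimensions of the stalks. Now apply Step 1.

\step{3}{Conclusion.}
There are open $P$-stable sets $\emptyset=X_0\subset\dots\subset X_n=X$, independent of $\rho$ and $\eta$, such that each $Y_j=X_j\smallsetminus X_{j-1}$ is as in Step 2. In the $F$-spherical case, take the $Y_j$ to be the orbits. In characteristic zero, use Rosenlicht's theorem that a geometric quotient exists on a dense open set, and Noetherian induction. The long exact sequences give
$$h_0(Y_j)\le h_0(X_j),\qquad h_0(X_{j-1})\le h_0(X_j)+h_1(Y_j)\le(1+2^d)h_0(X_j).$$
Therefore $h(X)\le\sum_jh(Y_j)\le n2^d(1+2^d)^nh_0(X)$.
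\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $b_i=\max_{\pi'}m^i(\pi')$. The lengths of the representations $i_P^G\rho$ are bounded by a number $\ell$ depending only on $G$ \cite[\S2]{BZ77}. Each $\pi'$ embeds in some $i_P^G\rho$, and the constituents of the quotient have the same cuspidal support. Hence $b_i\le C_1\ell b_0+\ell b_{i-1}$ for $i\ge1$. The category of representations of $G$ has finite homological dimension \cite{SS}, so the theorem follows.
\end{proof}

\section{Projectors from the building}\label{sec:proj}

Keep the notation of \S\ref{ssec:build}. A \emph{truncation} on a representation $V$ of $G$ assigns an operator $c(\Lambda)$ on $V$ to each lattice $\Lambda\subset W$, so that
$$c(\Lambda)c(\Lambda')=c(\Lambda\cap\Lambda'),\qquad gc(\Lambda)g^{-1}=c(g\Lambda),$$
and every vector is fixed by some $c(\Lambda)$. The trivial truncation is $c=1$.

Fix a truncation, a vector $\xi\in W$ and an integer $n\ge0$. For $x\in\cB$ and $T\ge0$ put
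$$K_x^T=\{g\in G:\|g-1\|_x<q^{-n-T}\},\qquad\Lambda_x^T=\{w\in W:\|w\|_x\le q^T\}.$$
Write $e(K)$ for averaging over a compact group $K$. Put $c'(\Lambda)=c(\Lambda)$ if $\varpi^n\xi\in\Lambda$, and $c'(\Lambda)=0$ otherwise. Then $c'$ also turns intersections into products, and $c'(\Lambda)$ commutes with $e(K)$ whenever $K$ preserves $\Lambda$. So
$$E_x^T:=e(K_x^T)\,c'(\Lambda_x^T)$$
is an idempotent. We omit $T$ when it is zero. Note that $E_x=0$ outside $\cC:=\{x:\|\xi\|_x\le q^n\}$.

\begin{theorem}\label{thm:split}
We have
$$V=\sum_{x\in\cC}E_xV\ \oplus\ \bigcap_{x\in\cC}\ker E_x,$$
and both summands are stable under the stabilizer of $\xi$ in $G$.
\end{theorem}

Two lemmas prepare the proof. The nonzero values of a norm are discrete in $\mathbb R_{>0}$, so by \eqref{eq:norm} the function $y\mapsto E_y$ is constructible on bounded sets.

\begin{lemma}\label{lem:local}
Let $o,y$ lie in an apartment, and let $\zeta$ be a vector such that
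\begin{equation}\label{eq:dir}
\mu\in\Phi,\ \mu(\zeta)>0\ \Longrightarrow\ \mu(y-o)>T.
\end{equation}
Put $y'=y-\varepsilon\zeta$. For all small $\varepsilon>0$ we have $E_{y'}E_o^T=E_yE_o^T$ and $E_o^TE_{y'}=E_o^TE_y$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, discreteness gives $K_y\subset K_{y'}$ and $\Lambda_{y'}\subset\Lambda_y$. Moreover \eqref{eq:dir} holds with $y'$ in place of $y$.

Let $w\in\Lambda_y\cap\Lambda_o^T$. If $\mu(\zeta)\le0$, then $\|w_\mu\|_{y'}\le\|w_\mu\|_y\le1$. If $\mu(\zeta)>0$, then $\|w_\mu\|_{y'}\le q^{-T}\|w_\mu\|_o\le1$. Hence
$$\Lambda_{y'}\cap\Lambda_o^T=\Lambda_y\cap\Lambda_o^T.$$

Choose a cocharacter $\nu$ on which the elements of $\Phi$ have the same signs as on $\zeta$. Let $g\in K_{y'}$. Gaussian elimination in $GL(W)$ gives $g=pu$, where $p$ involves only weights with $\mu(\zeta)\ge0$, and $u-1$ only weights with $\mu(\zeta)<0$. Both $\|p-1\|_{y'}$ and $\|u-1\|_{y'}$ are less than $q^{-n}$. The big cell of $GL(W)$ attached to $\nu$ meets $\mathbf G$ in the big cell of $\mathbf G$ \cite[Proposition 2.1.8]{CGP}, so $p,u\in G$. Formula \eqref{eq:norm} now gives $p\in K_y$ and $u\in K_o^T$. Hence
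$$K_{y'}=K_y\,(K_{y'}\cap K_o^T).$$

Since $K_y$ preserves $\Lambda_{y'}$, we obtain
$$E_{y'}E_o^T=c'(\Lambda_{y'})e(K_y)E_o^T=e(K_y)c'(\Lambda_{y'})E_o^T=e(K_y)c'(\Lambda_y)E_o^T=E_yE_o^T.$$
Reversing all products proves the other identity.
\end{proof}

\begin{lemma}\label{lem:euler}
For $o\in\cB$ and $T\ge0$ there is a compact set $\Pi_o^T\subset\cB$, with $\Pi_o^0=\{o\}$, such that for every closed ball $B\supset\Pi_o^T$,
$$\int_{y\in B}E_yE_o^T=\int_{y\in\Pi_o^T}E_yE_o^T.$$
The same holds with the two factors reversed.
\end{lemma}

\begin{proof}
Choose a closed chamber containing $o$ and an apartment $\mathsf A$ containing this chamber. Let $I$ be the pointwise stabilizer of the chamber. Every $I$-orbit on $\cB$ meets $\mathsf A$ exactly once. So the integral of a function $\varphi$ over $\cB$ equals the integral over $\mathsf A$ of
$$\bar\varphi(y)=\sum_{g\in I/I_y}\varphi(gy).$$

Write $y\in\mathsf A$ as $o+\sum t_i\nu_i$, where $t_i\ge0$ and the $\nu_i\in\mathcal N$ span a cone of the fan. Put
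$$r(y)=o+\sum\min(t_i,T)\nu_i,\qquad\zeta(y)=y-r(y),\qquad\Pi_o^T=I\cdot r(\mathsf A).$$
On $\mathsf A\smallsetminus r(\mathsf A)$, the fibers of the semialgebraic map $y\mapsto(r(y),\zeta(y)/|\zeta(y)|)$ are the open rays $r(y)+\mathbb R_{>0}\,\zeta(y)$.

Fix $y\notin r(\mathsf A)$ and put $\zeta=\zeta(y)$. If $\mu(\zeta)>0$, then $\mu\ge0$ on the cone, and $\mu(\nu_i)\ge1$ for some $i$ with $t_i>T$. So \eqref{eq:dir} holds. Let $y'=y-\varepsilon\zeta$, with $\varepsilon$ small.

We claim that $I_{y'}=I_y$. The fixed set of $g\in I$ in $\mathsf A$ is $\mathsf A\cap g^{-1}\mathsf A$, an intersection of closed half-apartments containing $o$. If such a half-apartment contains $y'$, it contains $y$, which lies in the closure of the facet of $y'$. If it contains $y$, it contains $y'$, because for each root $\alpha$ either $\alpha(y'-y)\ge0$ or $\alpha(y'-o)>0$. This proves the claim.

Now take $\varphi(x)=1_B(x)E_xE_o^T$. For $g\in I$, the ball $B$ is closed, convex and contains $gr(y)$, so $1_B(gy')=1_B(gy)$. Applying Lemma \ref{lem:local} in the apartments $g\mathsf A$ gives $\bar\varphi(y')=\bar\varphi(y)$. Thus on each ray, $\bar\varphi$ is a finite combination of characteristic functions of intervals $(t,t']$, and has integral zero. Fubini's theorem finishes the proof. The reversed product is treated in the same way.
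\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Fix $o$, and let $B$ run over the closed balls centered at $o$. Put $u_B=\int_BE_y$. Every $v\in V$ is fixed by some $E_o^T$. By Lemma \ref{lem:euler}, $u_Bv$ is therefore independent of $B$ for large $B$. Call this vector $uv$. The case $T=0$ of the lemma gives $uE_x=E_xu=E_x$ for all $x$.

Each $u_B$ is a finite integral combination of the $E_y$. So $u$ maps into $\sum E_xV$ and kills $\bigcap\ker E_x$. It is the identity on $\sum E_xV$, and $1-u$ maps into $\bigcap\ker E_x$. This is the required decomposition. Finally, $gE_xg^{-1}=E_{gx}$ if $g\xi=\xi$.
\end{proof}

\section{The geometry of models}\label{sec:geom}

Fix a model $(H=R\ltimes U,\psi)$.

\begin{lemma}\label{lem:closed}
There are a representation $W$ of $\mathbf G$ and an $\mathbf H$-fixed vector $\xi\in W$ such that $l\mapsto l(\xi,f)$ is a closed immersion $\mathbf L/\mathbf R\to W\oplus\fg$.
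\end{lemma}

\begin{proof}
The variety $\mathbf L/\mathbf R$ is affine \cite{Ric}. So it embeds as a closed orbit $\mathbf L\xi_0$ in a representation $W_0$ of $\mathbf L$. This settles models of the first kind.

For the second kind, let $\delta(l)=\det(\Ad l\mid\fu)$. Using fixed bases, define a polynomial on $\fg_{-2}$ by
$$\Delta(Y)=\prod_{j>0}\det\big((\ad Y)^j:\fg_j\to\fg_{-j}\big).$$
Then $\Delta(f)\ne0$ and $\Delta(lf)=\delta(l)^{-2}\Delta(f)$. In particular $\delta^2$ is trivial on $\mathbf R$.

For large $k$, the highest weights of $W_0\otimes\delta^{2k}$ are dominant for $\mathbf G$. So $W_0\otimes\delta^{2k}=W^{\mathbf U}$ for some representation $W$ of $\mathbf G$. Let $\xi$ correspond to $\xi_0$. It is fixed by $\mathbf H$. The closed immersion $l\mapsto l\xi_0=(\Delta(lf)/\Delta(f))^k\,l\xi$ factors through $l\mapsto l(\xi,f)$, so the latter is a closed immersion too.
\end{proof}

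We fix $\xi$. We may enlarge $W$ by adding direct summands, so we assume that it is faithful.

\begin{lemma}\label{lem:cochar}
Let $\nu$ be a cocharacter of $\mathbf L$ such that $\lim_{t\to0}\nu(t)(\xi,f)$ exists. Then some $(L\cap N_\nu)$-conjugate of $\nu$ takes values in $\mathbf R$.
\end{lemma}

\begin{proof}
The limit $x$ is a $\nu$-fixed $F$-point of $\mathbf L/\mathbf R$. The points attracted to $x$ form a smooth subvariety $\mathbf Y$, whose tangent space at $x$ is the part of $T_x(\mathbf L/\mathbf R)$ of positive weight \cite{BB}. The orbit map at $x$ is smooth, so $(L\cap N_\nu)x$ contains a neighborhood of $x$ in $\mathbf Y(F)$. Being stable under $\nu(F^\times)$, it is all of $\mathbf Y(F)$. Thus $(\xi,f)=gx$ with $g\in L\cap N_\nu$, and $g\nu g^{-1}$ fixes $(\xi,f)$.
\end{proof}

For a representation $\pi$ of $G$, put $\pi^{[n]}=\sum_{x\in\cC}\pi^{K_x}$, where $\cC$ and $K_x$ are attached to $\xi$ and $n$ as in \S\ref{sec:proj}. These subspaces increase with $n$ and exhaust $\pi$. By Theorem \ref{thm:split} for the trivial truncation, they are direct summands of $\pi|_H$.

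\begin{lemma}\label{lem:fg}
If $\pi$ is admissible, then $\Wh(\pi^{[n]})$ is finitely generated over $R$.
\end{lemma}

\begin{proof}
Choose a compact set $\cB_0$ with $Q\cB_0=\cB$. Then $\Wh(\pi^{[n]})$ is spanned by the images of the spaces $\pi^{K_x}$, where $x=lx_0\in\cC$, $l\in L$ and $x_0\in\cB_0$. The condition $x\in\cC$ bounds $l^{-1}\xi$. The image of $\pi^{K_x}$ vanishes unless $\psi$ is trivial on $U\cap lK_{x_0}l^{-1}$, and this condition bounds $l^{-1}f$.

The set $L/R$ is open and closed in $(\mathbf L/\mathbf R)(F)$. By Lemma \ref{lem:closed}, the relevant $x$ therefore lie in $R\cB_1$ for a compact set $\cB_1$. There are only finitely many groups $K_x$ with $x\in\cB_1$, and each $\pi^{K_x}$ is finite dimensional.
\end{proof}

\section{The translation principle}\label{sec:transl}

Fix $\chi\in\fX_M$ and a rational character $\lambda$ of $\mathbf M$. Consider the curve $\chi_s=\chi\cdot s^{\val\lambda}$, for $s\in\C^\times$. Call $s_0$ \emph{regular} if every member of $\cA$ that contains $\chi_{s_0}$ contains the whole curve.

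\begin{theorem}\label{thm:line}
The isomorphism class of $\Wh(\pi_{\chi_{s_0}})_\fm$ is the same for all regular $s_0$.
\end{theorem}

We begin with a reduction. Let $P'$ be the parabolic subgroup with Levi factor $M$ whose roots are the $\beta$ with $\langle\lambda,\beta^\vee\rangle>0$, together with the roots of $P$ with $\langle\lambda,\beta^\vee\rangle=0$. A minimal gallery from $P$ to $P'$ crosses only walls with $\langle\lambda,\beta^\vee\rangle\ne0$. No component of the corresponding sets \eqref{eq:red} contains the curve. Hence $i_P^G(\chi_{s_0}\tau)\cong i_{P'}^G(\chi_{s_0}\tau)$ for regular $s_0$.

So we may assume that $\lambda$ is dominant for $P$. After replacing $\lambda$ by a positive multiple and enlarging $W$, there is then a nonzero $w_\lambda\in W$ on which $\mathbf P$ acts by $\lambda$.

\subsection{A constant subfamily}
Let $V=i_P^G(\chi_s\tau\otimes\C[s^{\pm1}])$, where $s$ is now an indeterminate. Write $\phi\in V$ as $\sum_j\phi_js^j$, with $\phi_j:G\to\tau$. Define
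$$(c(\Lambda)\phi)_j(g)=\begin{cases}\phi_j(g)&\text{if }\varpi^jg^{-1}w_\lambda\in\Lambda,\\0&\text{otherwise.}\end{cases}$$
The space $V$ is defined by the relation $\phi_j(pg)=(\delta_P^{1/2}\chi\tau)(p)\,\phi_{j-\val\lambda(p)}(g)$, which $c(\Lambda)$ preserves. Since $P\backslash G$ is compact, $c$ is a truncation. For each $k\in\Z$, so is
$$c_k(\Lambda):=c(\varpi^k\Lambda)=s^kc(\Lambda)s^{-k}.$$

Fix $n$. Theorem \ref{thm:split} for $c_k$ gives $H$-stable decompositions $V=V^{\ge k}\oplus V^{<k}$, where
$$V^{\ge k}=\sum_{x\in\cC}c_k(\Lambda_x)e(K_x)V,\qquad V^{<k}=\bigcap_{x\in\cC}\ker\big(c_k(\Lambda_x)e(K_x)\big).$$
The spaces $V^{\ge k}=s^kV^{\ge0}$ decrease with $k$ and have union $V^{[n]}$. The spaces $V^{<k}=s^kV^{<0}$ increase with $k$. Put $V_0=V^{\ge0}\cap V^{<1}$. Then $V^{\ge k}=s^kV_0\oplus V^{\ge k+1}$, and so $V^{\ge k}\cap V^{<l}=\bigoplus_{k\le j<l}s^jV_0$. Therefore
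\begin{equation}\label{eq:const}
V_{\rm c}:=V^{[n]}\cap\bigcup_kV^{<k}\ \cong\ V_0\otimes\C[s^{\pm1}]
\end{equation}
as a representation of $H$ over $\C[s^{\pm1}]$.

\subsection{The quotient}
We now control $V^{[n]}/V_{\rm c}$. Restricted to the curve, each $\epsilon(a_\nu)$ with $\epsilon\in\mathcal E_\nu$ is a monomial in $s$. Let $p_\nu(t)$ be the product of the factors $t-\epsilon(a_\nu)$ over those $\epsilon$ for which this monomial has degree $\le0$. It is a monic polynomial with coefficients in $\C[s^{-1}]$. Put
$$\cZ_\nu=\{g\in G:\lim_{t\to0}\nu(t)g\xi\text{ exists}\}.$$
This set is closed, left $P_\nu$-stable and right $H$-stable. Let $V'$ consist of the $v\in V$ such that $p_\nu(a_\nu)gv$ has zero image in $V_{N_\nu}$, for all $\nu\in\mathcal N$ and $g\in\cZ_\nu$.

The next proof adapts Casselman's description of the asymptotics of matrix coefficients by Jacquet modules.

\begin{lemma}\label{lem:degree}
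We have $V'\subset\bigcup_kV^{<k}$. Consequently, $V^{[n]}/V_{\rm c}$ is a quotient of $V/V'$.
\end{lemma}

\begin{proof}
The kernel of the projection $V\to V^{[n]}$ lies in every $V^{<k}$. So the first assertion implies that this projection maps $V'$ into $V_{\rm c}$, which gives the second.

Call a subset of $V$ \emph{small} if it lies in a finitely generated $\C[s^{-1}]$-submodule. For fixed $\Lambda$, a small set is killed by $c_k(\Lambda)$ for large $k$. Let $v\in V'$. Every $x\in\cC$ has the form $g^{-1}x_0$, with $x_0$ in a fixed compact set and $g\xi$ in a fixed bounded set. It therefore suffices to show, for each compact open subgroup $K$, that the vectors $e(K)gv$ with $g\xi$ bounded form a small set.

By the Cartan decomposition, $g=g_1a^{\mathbf k}g_2$, where $g_1,g_2$ lie in a fixed compact set and
$$a^{\mathbf k}=\prod_ia_{\nu_i}^{k_i},\qquad k_i\ge0,$$
with $\nu_i\in\mathcal N$ spanning a cone of the fan. There are finitely many operators $e(K)g_1$. So after shrinking $K$ we may assume $g_1=1$. We may also fix the cone.

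If $\mu(\nu_i)<0$, then $\mu\le0$ on the cone. Boundedness of $g\xi$ then gives $(g_2\xi)_\mu=O(q^{-k_i})$. By compactness, there is a constant $b$ such that $k_i\ge b$ implies $g_2v\in\cZ_{\nu_i}v$. There are finitely many possibilities for $v_1=g_2v$ and for the set $\mathcal I=\{i:k_i\ge b\}$. Fix both.

For $i\in\mathcal I$, the vector $p_{\nu_i}(a_{\nu_i})v_1$ is killed by averaging over a compact subgroup of $N_{\nu_i}$. The roots in $N_{\nu_i}$ are nonnegative on the cone. So conjugation by $a^{\mathbf l}$ moves this subgroup into $K$ once $l_i$ is large, uniformly in the other $l_j\ge0$. For such $\mathbf l$,
$$e(K)\,a^{\mathbf l}\,p_{\nu_i}(a_{\nu_i})v_1=0.$$
Thus $\mathbf l\mapsto e(K)a^{\mathbf l}v_1$ eventually satisfies a monic recurrence over $\C[s^{-1}]$ in each variable $l_i$ with $i\in\mathcal I$. Its values with $l_j<b$ for all $j\notin\mathcal I$ therefore form a small set.
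\end{proof}

\begin{lemma}\label{lem:torsion}
Let $s_0$ be regular. There is $z\in\fZ[s^{\pm1}]$, with $z(s_0)\notin\fm$, that kills $\Wh(V/V')$.
\end{lemma}

\begin{proof}
Let $J_\nu=p_\nu(a_\nu)V_{N_\nu}$. Let $\Gamma_\nu$ be the space of locally constant $P_\nu$-equivariant functions $\cZ_\nu\to J_\nu$. By definition, $V/V'$ embeds in $\bigoplus_{\nu\in\mathcal N}\Gamma_\nu$. The existence of $z$ passes to subquotients and extensions, so it is enough to treat each $\Wh(\Gamma_\nu)$.

\step{1}{Reduction to representations induced from parabolic subgroups of $R^0$.}
Filter $\Gamma_\nu$ by the finitely many $Q$-orbits on $P_\nu\backslash G$. Each orbit contains a point $P_\nu g$ such that $\nu'=g^{-1}\nu g$ takes values in $\mathbf L$. The $Q$-orbit maps onto the $L$-orbit of this point, and the fibers are the $U$-orbits. So $\Wh$ of the corresponding subquotient of $\Gamma_\nu$ is the space of sections of an $R$-equivariant sheaf on that $L$-orbit.

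Consider the stalk at the point given by $\nu'$. It vanishes unless $\lim_{t\to0}\nu'(t)\xi$ exists. In that case it is
$$\Wh\big(\ind_{U\cap P_{\nu'}}^UJ_{\nu'}\big)\cong(J_{\nu'})_{U\cap P_{\nu'},\psi},$$
the isomorphism being integration over $(U\cap P_{\nu'})\backslash U$. This vanishes unless $\psi$ is trivial on $U\cap N_{\nu'}$, that is, unless $\lim_{t\to0}\nu'(t)f$ exists.

By Lemma \ref{lem:cochar}, every point with nonzero stalk is thus given by a cocharacter $\nu'$ of $\mathbf R$. The cocharacters of $\mathbf R$ that are $G$-conjugate to $\nu$ form finitely many $R^0$-conjugacy classes, and the corresponding $R^0$-orbits are compact. Hence $\Wh(\Gamma_\nu)|_{R^0}$ has a finite filtration with quotients
$$\Ind_{R^0\cap P_{\nu'}}^{R^0}Y.$$
Here $Y$ is a representation of $R^0\cap M_{\nu'}$ over $\C[s^{\pm1}]$. As a representation of $D_{\nu'}$, it is a quotient of $J_{\nu'}\otimes\kappa_{\nu'}$. The factor $\kappa_{\nu'}$ is the Jacobian in the integral above.

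\step{2}{The induced representations.}
For $\epsilon\in\mathcal E_{\nu'}$, let $\mathcal J_\epsilon\subset\C[s^{\pm1}][A_{\nu'}]$ be the ideal generated by the elements $a-\epsilon(a)$. The product of all the $\mathcal J_\epsilon$ kills $V_{N_{\nu'}}$. By the definition of $p_{\nu'}$, the product of those with $\deg\epsilon(a_{\nu'})>0$ kills $J_{\nu'}$. After refining the filtration, we may therefore assume that $D_{\nu'}$ acts on $Y$ by $\kappa_{\nu'}\epsilon$, where $\deg\epsilon(a_{\nu'})>0$.

By \S\ref{ssec:center}, $\fZ[s^{\pm1}]$ acts on the induced representation through the finite homomorphism
$$\fZ[s^{\pm1}]\longrightarrow\fZ_{\nu'}[s^{\pm1}]\big/\big(a-\kappa_{\nu'}(a)\epsilon(a):a\in D_{\nu'}\big).$$
Suppose its kernel lies in $(\fm,s-s_0)$. Then some maximal ideal of the target lies over $(\fm,s-s_0)$. So $\chi_{s_0}$ belongs to the set \eqref{eq:res} attached to $\nu'$, $\epsilon$ and some $\theta\in\Theta_{\nu'}$. This set does not contain the curve, because $\epsilon(a_{\nu'})$ is not constant on the curve. This contradicts regularity. Hence the kernel contains the required $z$.
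\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $s_0$ be regular. By Lemmas \ref{lem:degree} and \ref{lem:torsion}, $s-s_0$ acts invertibly on $\Wh(V^{[n]}/V_{\rm c})_\fm$. Since $V^{[n]}$ is a $\C[s^{\pm1}]$-direct summand of $V$, its quotient by $s-s_0$ is $\pi_{\chi_{s_0}}^{[n]}$. The snake lemma and \eqref{eq:const} now give
$$Y_n(s_0):=\Wh(\pi^{[n]}_{\chi_{s_0}})_\fm\cong\Wh(V_0)_\fm .$$
The right side depends on $n$ but not on $s_0$.

Write $Y_{n+1}(s_0)=Y_n(s_0)\oplus Y'_n(s_0)$. By Lemma \ref{lem:fg} and \S\ref{ssec:center}, the endomorphism ring of $Y_n(s_0)$ is semilocal. A module with semilocal endomorphism ring cancels from direct sums \cite{Ev}. So the isomorphism class of $Y'_n(s_0)$ does not depend on $s_0$ either. Finally,
$$\Wh(\pi_{\chi_{s_0}})_\fm=Y_0(s_0)\oplus\bigoplus_{n\ge0}Y_n'(s_0),$$
and the theorem follows.
\end{proof}

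\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Z^\circ$ be the stratum containing $\chi$ and $\chi'$, and let $Z$ be its flat. Choose rational characters $\lambda_1,\dots,\lambda_k$ of $\mathbf M$ such that $(s_i)\mapsto\chi\prod_is_i^{\val\lambda_i}$ maps $(\C^\times)^k$ onto $Z$. For $(s_i)$ in a Zariski neighborhood of $1$, all the partial products $\chi\prod_{i\le j}s_i^{\val\lambda_i}$ lie in $Z^\circ$. Two consecutive partial products are then regular points of a curve contained in $Z$.

By Theorem \ref{thm:line}, the isomorphism class at $\chi$ is therefore attained on a dense open subset of $Z$. The same is true for $\chi'$, and the two subsets meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\Wh$ is exact,
$$\Ext^i_H(\pi,\sigma\otimes\psi)=\Ext^i_R(\Wh(\pi),\sigma)=H_i(R,\Wh(\pi)\otimes\tilde\sigma)^*.$$
The algebra $\fZ$ acts on this homology through $\fZ/\fm$, and homology commutes with localization. So we may replace $\Wh(\pi)$ by $\Wh(\pi)_\fm$ and apply Theorem \ref{thm:C}. The last assertion follows from \eqref{eq:frob}, as $\tilde\pi_\chi=i_P^G(\chi^{-1}\tilde\tau)$.
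\end{proof}

\appendix
\section{A non-linear jump locus}\label{app}

Here we prove Theorem \ref{thm:D}. Let $\mathsf E=F^3$ carry the anisotropic form $(x,x)=x_1^2-ux_2^2+\varpi x_3^2$, where $u$ is a non-square unit. Put $v(x)=\val(x,x)$. Let $G$ be the special orthogonal group of the sum of $\mathsf E$ and five hyperbolic planes. A minimal parabolic subgroup $P=MN$ has
$$M=(F^\times)^5\times SO(\mathsf E),\qquad N/[N,N]=F^4\oplus\mathsf E.$$
Let $N'$ be the kernel of $N\to\mathsf E$. Let $R=F^\times\times SO(\mathsf E)$, with $F^\times$ embedded diagonally, and put $H=R\ltimes N'$.

Over $\bar F$, the open $\mathbf P$-orbit in the flag variety has quotient $\mathbb P^1\times\mathsf E$ by $\mathbf N'$. The group $\mathbb G_m\times SO_3$ has an open orbit on this quotient. So $\mathbf H$ is spherical.

Choose a character $\psi_F$ that is trivial on $\varpi O_F$ but not on $O_F$. For $y\in\mathsf E$, define a character of $N$ by
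$$\psi_y(n)=\psi_F\big(n_1+\dots+n_4+(n_{\mathsf E},y)\big).$$
Let $\eta_0$ be the character of $H$ equal to $\delta_P^{1/2}$ on $R$ and to $\psi_0$ on $N'$. For $z\in(\C^\times)^5$, let $\pi_z$ be the normalized induction of $\prod z_i^{\val t_i}$. Put
$$\mathsf T=\{z:z_1\cdots z_5=1\},\qquad a=q^{-1/2},\qquad\beta(t)=\frac{a+t}{1+at}.$$
Let $\mathcal U\subset\mathsf T$ be the set where the following conditions hold:
\begin{itemize}
\item $z_i\ne-a^{\pm1}$ and $z_iz_j\ne1$ for all $i,j$;
\item $\prod z_i^{\pm1}\ne1$ unless all the signs agree;
\item all rank one intertwining operators between Weyl conjugates of $\pi_z$ are regular and bijective.
\end{itemize}
The complement of $\mathcal U$ is a finite union of proper translated subtori of $\mathsf T$.

\begin{proposition}\label{prop:example}
For $z\in\mathcal U$, we have $\Ext^1_H(\pi_z,\eta_0)\ne0$ if and only if $\prod_i\beta(z_i)=1$.
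\end{proposition}

\begin{proof}
Let $Y=(\pi_z)_{N',\psi_0}\otimes\delta_P^{-1/2}$. As $R$ is the product of $\Z$ and a compact group, the $\Ext$ group is dual to $H_1(R,Y)\cong Y^R$. The space $Y$ consists of the compactly supported sections of an $R$-equivariant sheaf on $\mathsf E$, with stalks $(\pi_z)_{N,\psi_y}$.

\step{1}{The sheaf.}
The functions supported on the open Bruhat cell give a subsheaf. The Jacquet integrals
$$\Omega_{z,y}(\phi)=\int_N\phi(w_0n)\psi_y(n)^{-1}dn$$
identify it with the constant sheaf. Since $z\in\mathsf T$, this identification is $R$-equivariant. For $y\ne0$ the character $\psi_y$ is nontrivial on every simple root group, so the other cells contribute nothing. Thus the subsheaf is the whole sheaf on $\mathsf E\smallsetminus0$, and there $\Omega_{z,y}$ extends to $\pi_z$.

The stalk at $0$ is the Whittaker quotient of the Jacquet module for $GL_5\times SO(\mathsf E)$. By the geometric lemma, that module is filtered by the $32$ principal series of $GL_5$ with parameters $(z_i^{\pm1})$. Each contributes a line, on which $\varpi\in F^\times$ acts by $\prod z_i^{\pm1}$. So the $R$-invariants of the stalk have dimension at most two.

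The constant subsheaf gives an invariant line, belonging to the cuspidal support $(z_i^{-1})$ of $GL_5$. Its analogue for $\pi_{z^{-1}}$, transported by the intertwining isomorphism $\mathcal T:\pi_{z^{-1}}\to\pi_z$, gives an invariant line belonging to $(z_i)$. The two supports differ, so these lines span the invariants.

On a punctured neighborhood of $0$, generators of the two lines have germs $1$ and $\gamma(y)$, where
$$\Omega_{z,y}\circ\mathcal T=\gamma(y)\,\Omega_{z^{-1},y}.$$
An invariant section with compact support vanishes on $\mathsf E\smallsetminus0$. Conversely, an invariant germ at $0$ that vanishes away from $0$ defines an invariant section. So $Y^R\ne0$ if and only if $\gamma$ is constant near $0$.

\step{2}{Computation of $\gamma$.}
Factor $\mathcal T$ along a reduced word. By induction in stages, $\gamma$ is the product of the corresponding coefficients for Levi subgroups of semisimple rank one, as in \cite{CS}. For a long simple root the coefficient does not depend on $y$. The short simple root occurs five times, and replaces $z_i^{-1}$ by $z_i$ once for each $i$.

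On the open cell $\mathsf E$ of the rank one orthogonal group, the operator from parameter $t^{-1}$ to parameter $t$ is a nonzero multiple of convolution with $c^{-v(x)}$, where $c=q^{-3/2}t$. Its coefficient is the Fourier transform of this kernel.

The lattice $\mathsf E_k=\{x:v(x)\ge k\}$ has dual $\mathsf E_{1-k}$. With $\mathsf E_0$ of volume one, its volume is $q^{-3k/2}$ for even $k$ and $aq^{-3k/2}$ for odd $k$. For $1<|t|<q^{3/2}$ we have $c^{-v}=(1-c)\sum_kc^{-k}1_{\mathsf E_k}$. So the Fourier transform at $y\ne0$ is
$$(1-c)\sum_{k\ge1-v(y)}c^{-k}\operatorname{vol}(\mathsf E_k)=\frac{1-c}{t^2-1}\,t^{v(y)}\cdot\begin{cases}1+at&v(y)\text{ even},\\a+t&v(y)\text{ odd}.\end{cases}$$
This identity extends rationally in $t$. As $\prod z_i=1$, the function $\gamma$ depends only on the parity of $v(y)$. Its two values are nonzero, and their ratio is $\prod\beta(z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
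By \eqref{eq:frob}, there is a character $\eta$ with $m^1_{H,\eta}(\pi_{z^{-1}})=\dim\Ext^1_H(\pi_z,\eta_0)$. Suppose this function is constant on the strata of an arrangement. Put $Z=\{z\in\mathsf T:\prod\beta(z_i)=1\}$. By Proposition \ref{prop:example}, the closure of $Z\cap\mathcal U$ is then a finite union of translated subtori.

The set $Z$ contains $(1,\dots,1)$, so it has a component of dimension at least three. This component either meets $\mathcal U$ or lies in $\mathsf T\smallsetminus\mathcal U$. In both cases, $Z$ contains a nonempty open subset $Z'$ of a translated subtorus of dimension three.

Differentiate $\prod\beta(z_i)=1$ along $Z'$, and put
$$g(t)=\frac{t\beta'(t)}{\beta(t)}=\frac{(1-a^2)t}{(a+t)(1+at)}.$$
For $z\in Z'$, the vector $(g(z_1),\dots,g(z_5))$ annihilates the Lie algebra of the subtorus. So it lies in a fixed two-dimensional space. But $g$ is not constant, so $z\mapsto(g(z_i))_i$ has finite fibers. This contradicts $\dim Z'=3$.
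\end{proof}

\end{document}
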